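# A closed-form outcoupling rate for an atom laser from weak to strong fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A microwave field that couples a trapped Bose-Einstein condensate to an untrapped state produces an atom laser. Its flux follows the golden rule in weak fields, while its saturation in strong fields has so far been computed numerically. In this work, a single closed formula is given for the time-dependent outcoupling rate in both regimes and in the crossover between them. It is derived from the three-dimensional coupled Gross-Pitaevskii equations and proved to be asymptotically exact for large gravitational sag, at times short compared with the trap period. In weak fields it reduces to the semiclassical rate model. Saturation is described by a Wright function, which turns the $\Omega^2$ dependence on the Rabi frequency into $\Omega^{2/3}$. In strong fields the formula gives the entire output pulse and the fraction of atoms left behind.

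## I. Introduction

An atom laser is made by transferring atoms from a trapped Bose-Einstein condensate (BEC) to a state that falls under gravity [1, 2]. The standard description is a set of coupled Gross-Pitaevskii equations (CGPE) [3]. For weak coupling, analytic rates proportional to the squared Rabi frequency $\Omega^2$ were obtained in [4–7].

Less is known about strong coupling. Graham and Walls [8] treated the case in which $\Omega$ dominates the detuning everywhere, so that the cloud moves as a whole while the field is on. The shutdown of the beam was observed and simulated in [9–11]. There it was explained by projection onto dressed states, which estimates the bound fraction but gives no rate. Arnold *et al.* [12] measured the saturation of a microwave outcoupler and solved the CGPE numerically in up to three dimensions. They found that the rate model of [7] fails and that the rate becomes time dependent. Their simulations agreed qualitatively with the data up to the onset of saturation.

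In this paper, we treat the model of [12] analytically. The fraction of atoms emitted per unit time, at a time $\tau$ after switch-on, is

$$
\Gamma(\tau)=\frac{\pi\hbar\Omega^2}{2F}\,\Big|W\big(\sqrt{\tau/\tau_\Omega}\big)\Big|^2\;n\!\left(\frac{w^2}{D(\tau)}-D(\tau)\right). \tag{1}
$$

Here $F$ is the force on the untrapped state, $n(z)$ is the initial line density at depth $z$ below the resonance, and

$$
W(x)=\sum_{k=0}^\infty\frac{(e^{3\pi i/4}x)^k}{k!\,(k/2)!},\quad
\tau_\Omega=\frac{32F^2}{\pi^2m\hbar\Omega^4},\quad
w=\frac{\hbar\Omega}{2F},\quad
D(\tau)=\Big(\frac{2\hbar^2\Omega^2\tau^2}{\pi^2mF}\Big)^{1/3}. \tag{2}
$$

There are no free parameters. The range of validity is stated in Theorem 2.

The derivation has two steps. First, the CGPE are reduced to a linear curve-crossing model, with an error bound independent of $\Omega$. This step adapts the interaction Morawetz identity of [13, 14]. Second, the crossing model is solved exactly. The solvability of a flat level crossed by a sloped one is known from collision theory [15, 16], and we apply it to the initial-value problem.

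## II. Model

### A. Magnetic trap and radiation

As in [12], state 1 is the trapped level $|2,2\rangle$ of $^{87}$Rb, with trap frequencies $\omega_{x,y,z}$. State 2 is the anti-trapped level $|1,1\rangle$, whose magnetic potential is $-1/2$ times that of state 1. The $z$ axis points downward. At the gravitational sag $z_{\rm sag}=g/\omega_z^2$, state 1 feels no force and state 2 feels the force $F=3mg/2$.

The microwave couples the states with matrix element $V=\hbar\Omega/2$. This is the convention of the rate model. The CGPE printed in [12] denote the same matrix element by $\hbar\Omega$.

We set $\hbar=m=\omega_z=1$. Then $F=3z_{\rm sag}/2\sigma_0$, where $\sigma_0$ is the oscillator length. This is our large parameter. In the experiment of [12], $F\approx58$.

### B. Coupled Gross-Pitaevskii equations

The detuning is absorbed into the origin of $z$. In the rotating frame, $\psi=(\psi_1,\psi_2)$ obeys

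$$
i\partial_t\psi=\big(H_0+\mathcal U+g_{\rm 3D}|\psi|^2\big)\psi,\qquad
H_0=-\frac{\nabla^2}{2}+\begin{pmatrix}0&V\\V&-Fz\end{pmatrix}, \tag{3}
$$

where $|\psi|^2=|\psi_1|^2+|\psi_2|^2$ and

$$
\mathcal U={\rm diag}(U,-U/2),\qquad U=\tfrac12\big[\omega_x^2x^2+\omega_y^2y^2+(z-z_0)^2\big].
$$

The cloud is centered at $z_0$. Within the cloud, the resonance lies at $z=0$ up to $O(1/F)$.

The field is switched on at $t=0$, when $\psi=(\varphi,0)$. Here $\varphi$ is any normalized Schwartz function, for example the ground state. Its line density is $n(z)=\int|\varphi|^2dx\,dy$.

Throughout, $U$, $g_{\rm 3D}$ and $\varphi$ are fixed. Constants $C$ may depend on them, but not on $F$ or $V$. We write $a\lesssim b$ for $a\le Cb$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\ll b$ for $a/b\to0$.

### C. Outcoupling

An atom is counted once its downward momentum exceeds a threshold $P$. The outcoupled fraction is

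$$
\mathcal N(t)=\big\|\mathbb 1_{p_z>P}\,\psi(t)\big\|^2 . \tag{4}
$$

An atom in state 2 needs the time $P/F$ to reach the threshold from rest, so we define the emission time as $\tau=t-P/F$. The final rate does not depend on $P$.

### D. Rate model

With $\alpha=V^2/F$, the rate model of [7] reads

$$
\Gamma_0=2\pi\alpha\,n(0). \tag{5}
$$

In the same units, the scales of Eq. (2) are

$$
\tau_\Omega=\frac{2}{\pi^2\alpha^2},\qquad w^2=\frac{\alpha}{F},\qquad D(\tau)=2\Big(\frac{\alpha\tau^2}{\pi^2}\Big)^{1/3}. \tag{6}
$$

## III. Analytic solution

### A. Reduction to the crossing model

Let $\chi(t)=e^{-itH_0}(\varphi,0)$, and define

$$
\delta(t)=t^{2/3}+F^{1/3}t+F^2t^5 .
$$

**Theorem 1.** *There are constants $c,C>0$ such that, for all $F\ge1$, all $V$, and all $t\geq0$ with $\delta(t)\le c$,*

$$
\|\psi(t)-\chi(t)\|\le C\,\delta(t). \tag{7}
$$

The strong-field pulse will turn out to last a time of order $F^{-1/2}$. On this time scale $\delta\asymp F^{-1/6}$.

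*Proof.* The linear flow preserves the weighted Sobolev spaces of the harmonic oscillator, which are algebras from order two on. By the usual contraction and Gronwall arguments, Eq. (3) has a Schwartz solution that continues as long as $\int\|\psi\|_\infty^2dt$ is finite. We bound this integral uniformly in $V$.

*(i) Transverse derivatives.* Let $B$ run over the monomials of degree at most two in $x,y,\partial_x,\partial_y$. Regard $\Psi=(B\psi)_B$ as a function of $z$ with values in the transverse $L^2$ space, which has norm $\|\cdot\|_\perp$ and inner product $\langle\cdot,\cdot\rangle$. A prime denotes $\partial_z$. Put

$$
\rho=\|\Psi\|_\perp^2,\qquad j={\rm Im}\langle\Psi,\Psi'\rangle,\qquad \bar\rho=\sup_z\rho,\qquad I(t)=\int_0^t\bar\rho\,dt' .
$$

Since $H^2(\mathbb R^2)$ embeds in $L^\infty$, we have $\|\psi\|_\infty^2\le C\bar\rho$. Applying $B$ to Eq. (3) gives

$$
i\partial_t\Psi=\big(-\tfrac12\partial_z^2+K+Q(z)\big)\Psi+h. \tag{8}
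$$

The operator $K$ consists of the transverse Hamiltonian and the microwave coupling. It is self-adjoint and independent of $z$. The matrix $Q$ is real and diagonal, with $|Q'|\le C(F+|z|)$.

The remainder $h$ contains the terms $g_{\rm 3D}B(|\psi|^2\psi)$ and the commutators of $B$ with the transverse Hamiltonian. These commutators again have degree at most two. Since $H^2(\mathbb R^2)$ is an algebra,

$$
\|h\|_\perp\le C(1+\rho)\|\Psi\|_\perp,\qquad \|h'\|_\perp\le C(1+\rho)\|\Psi'\|_\perp . \tag{9}
$$

The coupling $V$ commutes with every $B$, so it enters only through $K$.

Assume for now that $t\le1$ and $I(t)\le1$. For $X=\|\Psi\|$ and $Y=\|\Psi'\|+\|z\Psi\|$, Eqs. (8) and (9) give

$$
\dot X\le C(1+\bar\rho)X,\qquad \dot Y\le C(1+\bar\rho)Y+CFX .
$$

Hence $X\le C$ and $Y\le C(1+Ft)$.

*(ii) Morawetz estimate.* The operator $K$ drops out of the balance laws

$$
\partial_t\rho+j'=\sigma,\qquad \partial_tj+\big(\|\Psi'\|_\perp^2-\tfrac14\rho''\big)'=\nu ,
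$$

where

$$
\sigma=2\,{\rm Im}\langle\Psi,h\rangle,\qquad
\nu=-\langle\Psi,Q'\Psi\rangle+{\rm Re}\langle h,\Psi'\rangle-{\rm Re}\langle\Psi,h'\rangle .
$$

For $M=\iint_{z_1<z_2}\rho(z_1)j(z_2)$, integration by parts yields

$$
\dot M=\int\big(\rho\|\Psi'\|_\perp^2-j^2+\tfrac14\rho'^2\big)dz+\iint_{z_1<z_2}\big[\sigma(z_1)j(z_2)+\rho(z_1)\nu(z_2)\big].
$$

The Cauchy-Schwarz inequality gives $j^2\le\rho\|\Psi'\|_\perp^2$ and $|M|\le X^3Y$. The modulus of the double integral is at most

$$
\|\sigma\|_1\|j\|_1+\|\rho\|_1\|\nu\|_1\le C\big[F+(1+\bar\rho)(1+Ft)\big].
$$

Integrating in time, we obtain

$$
\int_0^t\|\rho'\|_2^2\,dt'\le C(1+Ft).
$$

Moreover, $\bar\rho^{3/2}\le\frac32\int\rho^{1/2}|\rho'|\,dz\le C\|\rho'\|_2$. Hölder's inequality in time then gives

$$
I(t)\le Ct^{2/3}(1+Ft)^{1/3}\le C\delta(t). \tag{10}
$$

For small $c$ the right-hand side is below $1/2$. By continuity, the assumption $I\le1$, and with it Eq. (10), holds whenever $\delta(t)\le c$.

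*(iii) Comparison.* Duhamel's formula for the self-adjoint operator $H_0+\mathcal U$ gives

$$
\|\psi(t)-\chi(t)\|\le CI(t)+\int_0^t\|\mathcal U\chi\|\,dt' .
$$

Write $p=p_z$, and let $\Pi$ project on state 2. The commutators of $p,\ z,\ p^2,\ zp+pz,\ z^2$ with $H_0$ are, respectively,

$$
iF\Pi,\qquad ip,\qquad 2iFp\Pi,\qquad 2i(p^2+Fz\Pi),\qquad i(zp+pz).
$$

Integrating $\frac{d}{dt}\|A\chi\|\le\|[A,H_0]\chi\|$ for these five operators in turn gives $\|z^2\chi\|\le C(1+Ft^2)^2$ for $t\le1$. The transverse motion of $\chi$ is free, so $\|\mathcal U\chi\|$ obeys the same bound. Its time integral is at most $C(t+F^2t^5)$, which proves Eq. (7). ∎

### B. Exact emission amplitude

The free transverse motion of $\chi$ does not affect Eq. (4), and we remove it. Let $a(p,t)$ and $b(p,t)$ be the Fourier transforms in $z$ of the two components. They take values in the transverse $L^2$ space and obey

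$$
i\partial_ta=\tfrac12p^2a+Vb,\qquad i(\partial_t+F\partial_p)b=\tfrac12p^2b+Va , \tag{11}
$$

with $a=\hat\varphi$ and $b=0$ at $t=0$. It follows that

$$
\partial_t\big(\|a\|_\perp^2+\|b\|_\perp^2\big)+F\partial_p\|b\|_\perp^2=0 .
$$

Define $\beta(\tau)=\sqrt F\,e^{iP^3/6F}\,b(P,P/F+\tau)$, with $\beta=0$ for $\tau<-P/F$. The outcoupled fraction of the crossing model is then

$$
\mathcal N_\chi(P/F+T)=\mathcal N_\chi(0)+\int_{-\infty}^T\|\beta(\tau)\|_\perp^2\,d\tau . \tag{12}
$$

For $\zeta=E+i\varepsilon$ with $\varepsilon>0$, we use the transform $\tilde f(\zeta)=\int e^{i\zeta t}f(t)\,dt$ and write

$$
r(p)=\frac1{\zeta-p^2/2}.
$$

The first of Eqs. (11) gives $\tilde a=r\,(i\hat\varphi+V\tilde b)$. The second becomes a scalar first-order equation,

$$
\partial_p\tilde b=i\Big[\frac{\zeta-p^2/2}{F}-\alpha r\Big]\tilde b+\frac VF\,r\,\hat\varphi .
$$

Its homogeneous solution grows exponentially as $p\to-\infty$. The square-integrable solution is therefore found by integrating from $-\infty$, which gives

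$$
\tilde\beta(\zeta)=\sqrt\alpha\int_{-\infty}^P dp\;\hat\varphi(p)\,e^{-i\zeta p/F+ip^3/6F}\,r(p)\,S(p),\qquad
S(p)=\exp\Big[-i\alpha\int_p^Pr(q)\,dq\Big]. \tag{13}
$$

This is exact for all $F$ and $V$. Since ${\rm Im}\,r=-\varepsilon|r|^2$,

$$
|S(p)|^2=\exp\Big[-2\alpha\varepsilon\int_p^P|r(q)|^2dq\Big]\le1 . \tag{14}
$$

### C. Uniform condensate

For a condensate uniform in $z$, only $p=0$ contributes to Eq. (13). Let $P\to\infty$ and use $\int_0^\infty r\,dq=-i\pi/\sqrt{2\zeta}$, with the principal root. The amplitude becomes

$$
\tilde\beta_0(\zeta)=\sqrt{2\pi\alpha}\;\varphi(0)\;\zeta^{-1}e^{-\pi\alpha/\sqrt{2\zeta}}, \tag{15}
$$

where $\varphi(0)$ is the transverse profile at $z=0$. The transform of $\tau^{k/2}/(k/2)!$ on $\tau>0$ is $(-i\zeta)^{-1-k/2}$. Expanding the exponential in Eq. (15) therefore gives

$$
\beta_0(\tau)=-i\sqrt{2\pi\alpha}\;\varphi(0)\,W\big(\sqrt{\tau/\tau_\Omega}\big)\quad\text{for }\tau>0, \tag{16}
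$$

and $\beta_0=0$ for $\tau<0$.

Wright [17] showed that, as $|Z|\to\infty$ in any closed subsector of $|\arg Z|<\pi$,

$$
\sum_{k=0}^\infty\frac{Z^k}{k!\,(k/2)!}=\frac{\exp[3(Z/2)^{2/3}]}{\sqrt{3\pi}\,(Z/2)^{1/3}}\,[1+o(1)] .
$$

For $\arg Z=3\pi/4$ the exponent is purely imaginary. Together with Eq. (6), this gives

$$
2\pi\alpha\,\big|W\big(\sqrt{\tau/\tau_\Omega}\big)\big|^2=\dot D(\tau)\,G\big(\sqrt{\tau/\tau_\Omega}\big), \tag{17}
$$

where $G(x)=3\pi(x/2)^{2/3}|W(x)|^2$ is bounded on $x\ge0$ and tends to 1 as $x\to\infty$.

## IV. Results

### A. Outcoupling rate

The natural size of the fraction emitted within a time $T$ is

$$
L=\min\big\{\alpha T,\ (\alpha T^2)^{1/3}\big\}.
$$

**Theorem 2.** *Let $F\to\infty$, and let $V$, $P$ and $T$ depend on $F$ in such a way that*

- *(a) $\alpha\ge1$, $F^{-2/3}\lesssim T\ll1$, and both $D(T)$ and $w^2/D(T)$ stay bounded;*
- *(b) $P\gg\max\{T^{-1/2},(\alpha/T)^{1/3}\}$;*
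- *(c) $\delta(P/F+T)\ll\sqrt L$.*

*Then the solution of the CGPE (3) satisfies*

$$
\mathcal N(P/F+T)=\int_0^T\Gamma(\tau)\,d\tau+o(L), \tag{18}
$$

*with $\Gamma$ given by Eq. (1). For the crossing model, condition (c) is not needed.*

The conditions can be met for every coupling in the range $\sqrt F\ll V\lesssim F$. For any fixed $s>0$, one may choose as follows.

| Coupling | $T$ | $P$ | $\delta/\sqrt L$ |
|---|---|---|---|
| $\sqrt F\ll V\lesssim F^{2/3}$ | $sF^{-2/3}$ | $\alpha^{1/4}F^{1/3}$ | $O(\alpha^{-1/4})$ |
| $F^{2/3}\lesssim V\lesssim F$ | $s\sqrt V/F$ | $F^{1/20}\sqrt V$ | $O(F^{-7/60})$ |

The usual boundary between weak and strong coupling is $V\asymp F^{2/3}$ [11]. The range thus extends from weak coupling up to fields whose power broadening covers the whole cloud.

*Proof.* We prove Eq. (18) for $\mathcal N_\chi$, and the argument also shows that $\mathcal N_\chi=O(L)$. By Theorem 1 and (c), $|\sqrt{\mathcal N}-\sqrt{\mathcal N_\chi}|=o(\sqrt L)$, so the result carries over to $\mathcal N$.

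Multiply $\hat\varphi$ by a smooth cutoff that equals 1 for $|p|\le T^{-1/4}/2$ and vanishes for $|p|\ge T^{-1/4}$. By unitarity, this changes $\sqrt{\mathcal N_\chi}$ by $O(T^k)$ for every $k$. The change is negligible because $L\ge T$. After the cutoff, $\mathcal N_\chi(0)=0$ by (b).

Take $\varepsilon=\lambda/T$ with $\lambda>0$ fixed. For large $F$, condition (a) implies that, on the support of the cutoff,

$$
p^2\le|\zeta|,\qquad |r(p)|\le2/|\zeta|,\qquad |e^{-i\zeta p/F}|\le2 . \tag{19}
$$

By passing to subsequences, it suffices to treat two cases.

*Case 1: $\alpha^2T$ is bounded.* Then $L\asymp\alpha T$. Put $\zeta=(\xi+i)/T$. For fixed $\xi$ and $p$, we have $\zeta r(p)\to1$, $\zeta p/F\to0$ and $p^3/F\to0$. Furthermore,

$$
\alpha\Big|\int_0^pr\,dq\Big|\le\alpha|p|T\to0,\qquad
\alpha\Big|\int_P^\infty r\,dq\Big|=O(\alpha/P)\to0 .
$$

Dominated convergence in Eq. (13) shows that $(\tilde\beta-\tilde\beta_0)/(T\sqrt\alpha)\to0$ for each $\xi$. By Eqs. (14) and (19), the norm of this quantity is at most $C/|\xi+i|$. Plancherel's theorem and dominated convergence in $\xi$ then give

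$$
\int e^{-2\tau/T}\|\beta-\beta_0\|_\perp^2\,d\tau=o(\alpha T).
$$

From Eqs. (12) and (16),

$$
\mathcal N_\chi(P/F+T)=2\pi\alpha\,n(0)\int_0^T\big|W\big(\sqrt{\tau/\tau_\Omega}\big)\big|^2d\tau+o(L).
$$

For fixed $\tau/T>0$, both $D\asymp(\alpha^2T)^{1/6}\sqrt T$ and $w^2/D\asymp(\alpha^2T)^{1/3}/(FT)$ tend to zero. Since $n$ is bounded and continuous, replacing $n(0)$ by $n(w^2/D-D)$ under the integral changes the result by $o(L)$. This proves Eq. (18).

*Case 2: $\Lambda=(\alpha^2T)^{1/3}\to\infty$.* Then $L=(\alpha T^2)^{1/3}$. Define the energy

$$
E_c=(\alpha/T)^{2/3}=\alpha/L=\Lambda/T .
$$

By (a), we may assume that $L\to\ell$ and $E_c/F=w^2/L\to\kappa$, with $\ell,\kappa\in[0,\infty)$. Put $\zeta=E_c\eta$ with $\eta=\xi+i\lambda/\Lambda$. Plancherel's theorem gives

$$
\frac1L\int e^{-2\lambda\tau/T}\|\beta\|_\perp^2\,d\tau=\int\|f(\xi)\|_\perp^2\,d\xi, \tag{20}
$$

where

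$$
f(\xi)=\frac1{\sqrt{2\pi}}\int dp\;\hat\varphi(p)\,e^{-i\zeta p/F+ip^3/6F}\,E_cr(p)\,S(p).
$$

With $q=k\sqrt{E_c}$, Eq. (14) becomes

$$
|S(p)|^2=e^{-2\lambda J},\qquad J=\int_{p/\sqrt{E_c}}^{P/\sqrt{E_c}}\frac{dk}{|\eta-k^2/2|^2}.
$$

The upper limit tends to infinity by (b).

We first bound $f$. By Eq. (19), $|E_cr(p)|\le2/|\eta|$, and the lower limit in $J$ is at most $\sqrt{|\eta|}$. If $|\eta|\le1$, the interval $\sqrt{|\eta|}\le k\le2\sqrt{|\eta|}$ gives $J\ge|\eta|^{-3/2}/9$, so $|\eta|^{-2}e^{-2\lambda J}$ is bounded. If $|\eta|>1$, we use $|S|\le1$. Altogether, $\|f\|_\perp^2\le C_\lambda/(1+\xi^2)$.

Now fix $\xi\ne0$ and $p$. If $\xi>0$, Fatou's lemma gives $J\to\infty$, and hence $f(\xi)\to0$. If $\xi<0$, then

$$
J\to\frac{\pi}{(2|\xi|)^{3/2}},\qquad E_cr(p)\to\frac1\xi,\qquad \frac{S(p)}{S(0)}\to e^{i\ell p/\xi},\qquad \frac\zeta F\to\kappa\xi .
$$

The $p$ integral becomes an inverse Fourier transform, and $f(\xi)/S(0)\to\varphi(\ell/\xi-\kappa\xi)/\xi$. With $u=-1/\xi$, dominated convergence shows that Eq. (20) tends to

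$$
\int_0^\infty n(\kappa/u-\ell u)\,e^{-2\lambda\pi(u/2)^{3/2}}\,du\qquad\text{for every }\lambda>0 .
$$

Consider the finite measures $L^{-1}e^{-2\tau/T}\|\beta\|_\perp^2\,d\tau$ in the variable $v=\tau/T$. We have shown that their moment generating functions converge near the origin, so the measures converge weakly [18]. The limit is described by $v=\pi(u/2)^{3/2}$ and has no point masses. Integrating the bounded function $e^{2v}\,\mathbb 1_{v\le1}$ gives

$$
\frac{\mathcal N_\chi(P/F+T)}{L}\to\int_0^{2/\pi^{2/3}}n(\kappa/u-\ell u)\,du .
$$

Finally, insert Eq. (17) in $L^{-1}\int_0^T\Gamma\,d\tau$ and substitute $u=D(\tau)/L$. Since $T/\tau_\Omega\to\infty$, the bounded factor $G$ tends to 1 for each $u>0$, and the same limit results. ∎

### B. Sensitivity

As long as $D$ and $w^2/D$ are small compared with the cloud, Eq. (1) reduces to $\Gamma=\Gamma_0|W|^2$. The ratio $\Gamma/\Gamma_0$ then depends on power and time only through $\Omega^4\tau$. In physical units, the two limits are

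$$
\Gamma\simeq\Gamma_0\Big(1-\sqrt{\frac{8\tau}{\pi\tau_\Omega}}\Big)\quad(\tau\ll\tau_\Omega),\qquad
\Gamma\simeq\frac23\Big(\frac{2\hbar^2\Omega^2}{\pi^2mF\tau}\Big)^{1/3}n(0)\quad(\tau\gg\tau_\Omega). \tag{21}
$$

The rate model therefore fails at $\tau\sim\tau_\Omega$, even if the condensate as a whole is hardly depleted. Beyond this time the rate scales as $\Omega^{2/3}\tau^{-1/3}$.

These exponents have a simple interpretation, which was not used in the proofs. Formally eliminating state 2 gives state 1 the potential $\alpha/(z+i0)$, known from Budden's problem of resonant wave absorption [19]. Its imaginary part is the local sink of the rate model. Its real part is a Coulomb potential that pulls atoms from above into the resonance and repels those below. The length $D(\tau)$ is the distance from which a classical atom, initially at rest, falls into the resonance in the time $\tau$.

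### C. Strong-field pulse and spectral response

Let $V=wF$ with $w>0$ fixed, and choose $T$ and $P$ as in the second row of the table. Then $D(T)=2w(s/\pi)^{2/3}$, and Theorem 2 gives

$$
\lim_{F\to\infty}\mathcal N(P/F+T)=\int_0^{D(T)}n(w^2/u-u)\,du . \tag{22}
$$

Since $s$ is arbitrary, this determines the whole pulse. Letting $s\to\infty$ and substituting $z=w^2/u-u$, we find the total yield

$$
\mathcal N_{\rm pulse}=\frac12\int n(z)\Big(1-\frac{z}{\sqrt{z^2+4w^2}}\Big)dz . \tag{23}
$$

The weight multiplying $n(z)$ is the overlap of state 1 with the lower dressed state. Equation (23) thus derives from the nonlinear CGPE the projection rule used in [9, 11], and Eq. (22) adds the emission times. If the resonance lies at the center of a symmetric cloud, the pulse contains exactly half of the atoms for every $w$.

The whole pulse is also covered for $F^{9/10}\ll V\ll F$, with the choice $T=s/\sqrt\alpha$ and $P=FT$. In this case $w\to0$, and the yield is the fraction of atoms initially above the resonance. As a function of detuning, the strong-field yield is therefore a smoothed step, whereas the weak-field response is a peak.

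These results show how a measured strong-field rate depends on the counting window. On resonance, the average over a window containing the whole pulse is independent of $\Omega$. A rate sampled just after the pulse vanishes to leading order.

### D. Dependence on dimension

Both proofs also apply with one or no transverse coordinate. The 1D, 2D and 3D CGPE therefore give the same rate (1), each with its own line density.

For Thomas-Fermi profiles of equal radius $R_z$, as in [12], the central line densities are $3/(4R_z)$, $8/(3\pi R_z)$ and $15/(16R_z)$, respectively. They differ by at most 25%, and the resonant yield is $1/2$ in each case. In [12], a large difference between the 1D and the higher-dimensional simulations was attributed to radial dynamics. By Theorem 2, radial dynamics can act on the output only after the first pulse or through corrections that vanish as $F\to\infty$.

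### E. Experimental scales

The trapped state in [12] has frequencies $2\pi\times(16,\,85,\,70.75)$ Hz and holds 8200 atoms, so that $R_z\approx3.5\ \mu$m. Evaluating Eq. (2) at three Rabi frequencies discussed there gives the following values.

| $\Omega$ | Regime reported in [12] | $\tau_\Omega$ |
|---|---|---|
| $2\pi\times83$ Hz | rate model holds | 13 s |
| $5\times10^3\ {\rm s}^{-1}$ | onset of saturation | 1.5 ms |
| $2\pi\times5.3$ kHz | strong coupling | 0.8 μs |

The time $\tau_\Omega$ reaches the millisecond scale where saturation was seen to begin. In the last row, $w\approx0.8\ \mu$m, and the resonant pulse ends when $D-w^2/D=R_z$, after about 2.5 ms. This is consistent with the reported depletion time of a few milliseconds, although Eq. (23) assigns only half of the atoms to this pulse.

This is a comparison of scales and not a fit to the data. At $F\approx58$ the pulse lasts about $1/\omega_z$, and the bound (7) does not certify a numerical accuracy.

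## V. Conclusion and Outlook

We have derived a closed outcoupling rate that connects the weak-field and strong-field regimes of an atom laser. Its time integral is asymptotically exact for the three-dimensional CGPE at large gravitational sag, under the conditions of Theorem 2. It contains the rate model as a limit, fixes the time at which that model fails, and gives the shape and yield of the strong-field pulse. Time-resolved single-atom detection could test the collapse of $\Gamma/\Gamma_0$ onto a function of $\Omega^4\tau$, the exponent $2/3$, and the pulse shape (22).

The proofs assume the mean-field description and cover times short compared with the trap period. For $F^{9/10}\ll V\lesssim F$ this includes the entire pulse, and for weaker fields only the initial part of the emission. They do not cover the later refilling of the resonance by the mean field, the long-time fate of the bound atoms, or the remaining flight to a distant detector. A single Gross-Pitaevskii equation with the potential $\alpha/(z+i0)$ is a natural candidate for describing the refilling.
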